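\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{hyperref}

\def\als{\alpha_{\mathrm{s}}}
\def\OO{\mathcal{O}}
\def\CC{\mathcal{C}}
\def\TT{\mathcal{T}}
\def\nn{\nonumber}
\newcommand{\SI}[1]{\sum\!\!\!\!\!\!\!\int_{#1}}

\begin{document}

\title{Thermal width of the Higgs boson in hot QCD matter:\\
the dominant $WW^*$ and $ZZ^*$ channels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $T\ll M_H$, the known thermal corrections to the Higgs width in a QCD plasma are
$\OO(\als (T/M_H)^4)$ modifications of $H\to gg$ and $H\to q\bar q$. We show that the thermal width
starts one order earlier, at $\OO(\als^0 (T/M_H)^4)$, in the channels $H\to WW^*$ and $H\to ZZ^*$.
For three light flavors this term is $+9.0\,{\rm GeV}\times (T/M_H)^4$. It is about 600 times larger
than the known terms and has the opposite sign. We write the correction as a contour integral over second
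moments of deep inelastic structure functions and evaluate it in closed form through
$\OO(\als^{3/2})$. An independent calculation confirms the leading order and extends it
to arbitrary Higgs momentum.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we obtain the leading term of the thermal correction $\delta\Gamma_H$ to the Higgs width in a
QCD plasma of temperature $T\ll M_H$, together with its QCD corrections through $\OO(\als^{3/2})$.
The question arose in studies of Higgs production in heavy-ion collisions~\cite{dEL}, and the best answer known
to us is due to Ghiglieri and Wiedemann~\cite{GW}. They used Caron-Huot's operator product expansion (OPE) of
thermal spectral functions~\cite{CH}. For a Higgs boson at rest, $n_l$ light flavors and $T\ll m_b$,
their results read
\begin{equation}
\delta\Gamma_{H\to gg}=-\frac{14}{405}\,(8-n_l)\,\frac{\als^3\,T^4}{v^2M_H}\,,\qquad
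\delta\Gamma_{H\to b\bar b}=-\frac{16\pi^2}{45}\,\frac{\als\, m_b^2\,T^4}{v^2M_H^3}\,,
\label{GW}
\end{equation}
with $v$ the Higgs vacuum expectation value. Both are $\OO(\als)$ relative to the corresponding vacuum widths.
We do not alter these partial widths. We show that they are only a small part of $\delta\Gamma_H$.

Ref.~\cite{GW} left out the decays into weak bosons, noting that colorless final states such as four leptons
are insensitive to the plasma. The off-shell boson in $H\to VV^*$, $V=W,Z$, can however couple to quarks, through
\begin{equation}
\mathcal{L}=\frac{H}{v}\left(2M_W^2W^+_\mu W^{-\mu}+M_Z^2Z_\mu Z^\mu\right)
+\left(W^+_\mu J_W^\mu+{\rm h.c.}\right)+Z_\mu J_Z^\mu\,.
\end{equation}
We work at leading order in the electroweak couplings and neglect quark masses against $M_H$, as well as CKM mixing with the
third generation. The squared coupling of a flavor $q$, averaged over its two chiralities, is
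\begin{equation}
\chi_q^W=\frac{M_W^2}{v^2}\quad (q=u,d,s,c)\,,\qquad \chi_b^W=0\,,\qquad
\chi_q^Z=\frac{2M_Z^2}{v^2}\left[(T_3-e_q\sin^2\theta_W)^2+e_q^2\sin^4\theta_W\right].
\label{chi}
\end{equation}
The weight $\chi_b^W$ vanishes because final states with a top quark are closed.

Let $G_V^{\mu\nu}(Q)=i\int d^4X e^{iQ\cdot X}\theta(X^0)\langle[J_V^\mu(X),J_V^{\nu\dagger}(0)]\rangle$, summed over both
charges for $V=W$, and let $\rho_V^{\mu\nu}=2\,{\rm Im}\,G_V^{\mu\nu}$. The metric is $(+,-,-,-)$. A Higgs boson of momentum
$K=(k_0,\vec k)$ in the plasma frame turns into a real $V$ of momentum $P$ and mass $m\equiv M_V$ at the rate
\begin{equation}
\Gamma_V=\frac{1}{2k_0}\frac{4m^4}{v^2}\int\!\frac{d^3P}{(2\pi)^3\,2P^0}
\left(-g_{\mu\nu}+\frac{P_\mu P_\nu}{m^2}\right)
\frac{[1+n_B(Q^0)]\,\rho_V^{\mu\nu}(Q)}{(Q^2-m^2)^2}\,,\qquad Q=K-P\,.
\label{width}
\end{equation}
Here we have dropped terms of order $e^{-m/T}$. Diagrams in which a top loop connects the electroweak bosons to gluons
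contribute from $\OO(\als^2)$ on and are omitted. The currents are then conserved.

The channels in (\ref{GW}) probe a spectral function at the single virtuality $M_H^2$. There the pure powers in the OPE have no
imaginary part, since their discontinuities lie on the light cone. A thermal correction requires a logarithm, and so a factor
$\als$~\cite{CH,GW}. In (\ref{width}), by contrast, the virtuality is integrated over, and the integration region
contains the light cone $Q^2=0$. The tree-level OPE therefore contributes. Physically, the Higgs boson can be absorbed by a thermal quark,
$qH\to Vq'$, and the decay $H\to Vq\bar q'$ can be Pauli blocked when one quark is soft. Neither process involves a gluon.
Each is of order $T^3$, and they cancel up to a remainder of order $T^4$. We compute this remainder in two ways:
\begin{enumerate}
\item {\it From the OPE of the weak currents.} This expresses $\delta\Gamma_V$ through the quark and gluon
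energy-momentum tensors and gives access to QCD corrections.
\item {\it From the absorption and decay amplitudes.} We use this at $\OO(\als^0)$ only. It needs no OPE and holds
at any Higgs momentum.
\end{enumerate}

Thermal corrections to heavy-particle decays have been computed diagrammatically~\cite{DH,Czarnecki} and with the
OPE~\cite{Beneke}. Higgs damping by $t$-channel weak boson exchange was studied in Ref.~\cite{EL} near the electroweak
transition, where the Higgs mass is small compared with $T$ and there is no expansion in $T/M_H$. The contour method used below is
borrowed from inclusive $\tau$ and $B$ decays~\cite{BNP,CGG}. Inserting the OPE of two weak currents into a $W$ or $Z$ loop is
familiar from dark matter scattering on nucleons~\cite{HIN}. To our knowledge, the contribution of (\ref{width}) to the
thermal Higgs width at $T\ll M_H$ has not been computed before.

Section~\ref{sec2} follows the first approach and appendix~\ref{appA} the second. Appendices~\ref{appB} and~\ref{appC} contain the
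contour integrals and the thermal expectation value of the quark operator.

\section{Higgs partial widths from the spectral functions of the weak currents}
\label{sec2}

We first evaluate the $VV^*$ channels and then compare them with (\ref{GW}). The one step that needs a separate argument, the use of the OPE
in an integral that crosses the light cone, is justified in section~\ref{sec2C}.

\subsection{$H\to V\,q\bar q$}

We use the variables
\begin{equation}
r=\frac{m^2}{M_H^2}\,,\qquad z=\frac{Q^2}{M_H^2}\,,\qquad \lambda=(1-r)^2-2(1+r)z+z^2\,,\qquad
z_0=(1-\sqrt r)^2\,,\qquad \theta=\arccos\frac{3r-1}{2r^{3/2}}\,,
\end{equation}
and the projector $\Pi^{\mu\nu}=g^{\mu\nu}-Q^\mu Q^\nu/Q^2$. For both $W$ and $Z$ one has $1/4<r<1$, so that $z_0<r$ and the pole of the
$V^*$ propagator is never reached. The phase space in (\ref{width}) is $M_H^2\,dz\sqrt\lambda/(16\pi^2)$ times an angular
average in the Higgs rest frame. The color factors are $d_F=C_A=3$, $d_A=8$, $C_F=4/3$ and $T_F=1/2$, and $a\equiv\als/(4\pi)$.

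\subsubsection{Vacuum width from the spectral function}

To fix the normalization, insert $\rho_V^{\mu\nu}=-\Pi^{\mu\nu}\sum_q\chi_q^V d_FQ^2/(6\pi)$ into (\ref{width}). This gives
\begin{align}
\Gamma_V^{\rm vac}&=\frac{d_F\,r\,M_H^4}{192\pi^3v^2k_0}\,R(r)\sum_q\chi_q^V\,,\\
R(r)&=\int_0^{z_0}\!dz\,\frac{\sqrt\lambda\,(\lambda+12rz)}{(r-z)^2}
=\frac{3(1-8r+20r^2)}{\sqrt{4r-1}}\,\theta-\frac{(1-r)(2-13r+47r^2)}{2r}-\frac32(1-6r+4r^2)\ln r\,,\nn
\end{align}
which is the hadronic part of the width of Keung and Marciano~\cite{KM}.

\subsubsection{Thermal corrections in terms of local operators}

Let $T_q^{\mu\nu}$ and $T_g^{\mu\nu}$ be the traceless $\overline{\rm MS}$ energy-momentum tensors of one quark flavor and of the gluons,
in five-flavor QCD at the scale $\mu$. Their contribution to the symmetric part of $G_V^{\mu\nu}$ is
\begin{equation}
\delta G_V^{\mu\nu}=-\frac{4}{Q^2}\left[\Pi^\mu_{\ \alpha}\Pi^\nu_{\ \beta}\,\CC_2^{\alpha\beta}
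+\Pi^{\mu\nu}\,\frac{Q_\alpha Q_\beta}{Q^2}\left(\CC_2^{\alpha\beta}-\CC_L^{\alpha\beta}\right)\right],
\label{ope}
\end{equation}
where $\CC_2$ and $\CC_L$ are the operator combinations that give the second moments $\int dx\,F_{2,L}$ in deep inelastic scattering.
To one loop~\cite{BBDM,LNRV}, with Lorentz indices suppressed,
\begin{align}
\CC_2&=\sum_q\chi_q^V\left\{T_q+a\left(\frac{C_F}{3}T_q-T_FT_g\right)
-a\ln\frac{-Q^2}{\mu^2}\left(\frac83C_FT_q-\frac43T_FT_g\right)\right\},\nn\\
\CC_L&=\sum_q\chi_q^V\,\frac43\,a\left(C_FT_q+T_FT_g\right).
\label{moments}
\end{align}
For unit vector couplings, the logarithm in (\ref{moments}) reproduces the thermal spectral functions in eqs.~(3.7a) and (3.7b) of
Ref.~\cite{CH}. This checks the normalization of (\ref{ope}).

No other operator is needed at our order. There is no gauge-invariant operator of dimension two, and the currents of dimension three and the parity-odd operators have
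vanishing expectation values. We take each flavor to be either massless or heavy, $T\ll m_q\ll M_H$. The scalar operators
$\als F^a_{\mu\nu}F^{a\mu\nu}$ and $m_q\bar\psi_q\psi_q$ then have thermal expectation values of at most $\OO(\als^2T^4)$.

By Lorentz covariance, the angular average in (\ref{width}) can depend on a traceless tensor $\CC_i^{\alpha\beta}$ only through
$\bar\CC_i\equiv K_\alpha K_\beta\langle\CC_i^{\alpha\beta}\rangle/M_H^2$. In the Higgs rest frame we may therefore replace
$\CC_i^{\alpha\beta}$ by $\bar\CC_i\,{\rm diag}(1,\frac13,\frac13,\frac13)$. In units with $M_H=1$ one has $\vec Q^2=\lambda/4$ and
$Q_0^2+\vec Q^2/3=z+\lambda/3$. Eq.~(\ref{ope}) then gives
\begin{equation}
-g_{\mu\nu}\delta G_V^{\mu\nu}=\frac{4}{z^2}\Big(z+\frac\lambda3\Big)\big(2\bar\CC_2-3\bar\CC_L\big)\,,\qquad
K_\mu K_\nu\delta G_V^{\mu\nu}=\frac{\lambda}{z^3}\left[\frac{2z}{3}\bar\CC_2-\Big(z+\frac\lambda3\Big)\bar\CC_L\right].
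\label{contract}
\end{equation}
Current conservation allows us to replace $P_\mu P_\nu$ by $K_\mu K_\nu$ in (\ref{width}). Collecting factors, the integrand is
$(\pi^2v^2k_0)^{-1}\,{\rm Im}\,[w_2\bar\CC_2+w_L\bar\CC_L]\,dz$, with
\begin{equation}
w_2(z)=\frac{r\sqrt\lambda\,\big[12rz+(1+4r)\lambda\big]}{6\,z^2\,(r-z)^2}\,,\qquad
w_L(z)=-\frac{r\sqrt\lambda\,(3z+\lambda)(12rz+\lambda)}{12\,z^3\,(r-z)^2}\,.
\label{weights}
\end{equation}
This integrand is singular at $z=0$. Section~\ref{sec2C} shows that the term of order $T^4$ in the width is
\begin{equation}
\delta\Gamma_V=\frac{1}{\pi v^2k_0}\;\frac{i}{2\pi}\oint_{|z|=z_0}\!dz\,\Big[w_2(z)\,\bar\CC_2(z)+w_L(z)\,\bar\CC_L(z)\Big]\,,
\label{master}
\end{equation}
with the circle traversed counterclockwise, starting and ending at $z_0$. For the spin-two part of conserved massless currents, (\ref{master}) holds to all orders in $\als$.
The coefficient functions are needed only at $|Q^2|=(M_H-m)^2$, which is $(45\,{\rm GeV})^2$ for the $W$ and $(34\,{\rm GeV})^2$ for the $Z$.

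With (\ref{moments}), three integrals occur. We write $f_2$, $f_L$ and $f_\ell$ for $\frac{i}{2\pi}\oint dz$ of $w_2$, $w_L$ and $w_2\ln(-z)$,
respectively. Appendix~\ref{appB} gives
\begin{align}
f_2&=\frac{(1-r)(4r^3+17r^2-r-2)}{6r^2}\,,\qquad\quad
f_L=\frac{(1-r)(3-16r+41r^2-43r^3-9r^4)}{12r^3}\,,\label{f2}\\
f_\ell&=f_2\ln\frac{(1-r)^2}{\sqrt r}+\frac{r(1+4r)}{12}\ln r+\frac{(1-r)(1+r+r^2+4r^3)}{6r^2}
+\frac{(1-2r)(22r^2+r-2)}{6r^2\sqrt{4r-1}}\,\theta\,.\label{fl}
\end{align}
Define $\TT_i\equiv K_\mu K_\nu\langle T_i^{\mu\nu}\rangle/M_H^2$. In an isotropic plasma, $\TT_i=\big(1+\frac{4k^2}{3M_H^2}\big)\langle T_i^{00}\rangle$.
Our main result is
\begin{equation}
\delta\Gamma_V=\frac{1}{\pi v^2k_0}\sum_q\chi_q^V\bigg\{f_2\,\TT_q
+a\,C_F\,\frac{f_2+4f_L}{3}\,\TT_q+a\,T_F\,\frac{4f_L-3f_2}{3}\,\TT_g
-a\Big(f_\ell+f_2\ln\frac{M_H^2}{\mu^2}\Big)\Big(\frac83C_F\TT_q-\frac43T_F\TT_g\Big)\bigg\}\,,
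\label{main}
\end{equation}
up to $\OO(\als^2)$. The first term carries no power of $\als$. Eq.~(\ref{main}) requires a small coupling at the scale $M_H-m$,
but it does not require the plasma to be weakly coupled, except in neglecting the scalar operators.

\subsubsection{Thermal corrections in a weakly coupled plasma}

The free expectation values are $\langle T_g^{00}\rangle_0=\pi^2d_AT^4/15$ and, for a massless flavor,
$\langle T_q^{00}\rangle_0=7\pi^2d_FT^4/60$. Since $\TT_q$ enters (\ref{main}) at tree level, we also need its corrections. Appendix~\ref{appC} gives
\begin{align}
\langle T_q^{00}(\mu)\rangle&=\langle T_q^{00}\rangle_0\left[1-\frac{40}{21}\,aC_F\Big(2\ln\frac{\mu}{4\pi T}+c_T\Big)
+\frac{120}{7}\,aC_F\,\frac{m_E}{\pi T}+\OO(\als^2)\right],\label{Tq}\\
c_T&=4\frac{\zeta'(-1)}{\zeta(-1)}-2\frac{\zeta'(-3)}{\zeta(-3)}-\frac85\ln2+\frac{13}{5}=8.140\,,\nn
\end{align}
where $m_E^2=4\pi\als T^2(C_A+n_lT_F)/3$. A heavy flavor is not thermally excited, but its operator mixes with the gluon operator. The second moment of the one-loop
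matching condition~\cite{Buza} is
\begin{equation}
\langle T_q^{00}(\mu)\rangle=\frac43\,aT_F\ln\frac{\mu^2}{m_q^2}\,\langle T_g^{00}\rangle_0\qquad (m_q\gg T)\,.
\label{Theavy}
\end{equation}
We insert (\ref{Tq}) and (\ref{Theavy}) into (\ref{main}) and use $T_F\langle T_g^{00}\rangle_0=\frac47C_F\langle T_q^{00}\rangle_0$.
The scale $\mu$ cancels, and
\begin{equation}
\delta\Gamma_V=\frac{7\pi d_F\,T^4}{60\,v^2k_0}\Big(1+\frac{4k^2}{3M_H^2}\Big)\sum_q\chi_q^V\,F_q\,,
\label{weak}
\end{equation}
where, through $\OO(\als^{3/2})$,
\begin{align}
F_{\rm light}&=f_2-\frac{40}{21}\,aC_F\left[f_2\Big(2\ln\frac{M_H}{4\pi T}+c_T+\frac18\Big)+f_\ell-\frac{11}{10}f_L\right]
+\frac{120}{7}\,aC_F\,\frac{m_E}{\pi T}\,f_2\,,\nn\\
F_{\rm heavy}&=\frac{16}{21}\,aC_F\left[f_2\Big(\ln\frac{M_H^2}{m_q^2}-\frac34\Big)+f_\ell+f_L\right].
\label{Fq}
\end{align}

\subsection{The total thermal width}

Through relative order $\als$ in each channel, $\delta\Gamma_H$ is the sum of $\delta\Gamma_W$, $\delta\Gamma_Z$ and the terms of Ref.~\cite{GW}.
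We take $M_H=125.2$, $M_W=80.37$, $M_Z=91.19$ and $v=246.22$, all in GeV, and $\sin^2\theta_W=1-M_W^2/M_Z^2$. Then
\begin{equation}
\begin{array}{c|cccc|cc}
V& r& f_2& f_L& f_\ell&\chi_u^V&\chi_d^V\\ \hline
W&\ 0.4121&\ 0.4354&\ \phantom{-}0.070&\ \phantom{-}1.234\ &\ 0.1065&\ 0.1065\\
Z&\ 0.5305&\ 0.7927&\ -0.284&\ -0.478\ &\ 0.0399&\ 0.0512
\end{array}
\end{equation}
For a Higgs boson at rest and $n_l=3$, the leading terms are $\delta\Gamma_W=4.95\,{\rm GeV}\,(T/M_H)^4$ and
$\delta\Gamma_Z=4.02\,{\rm GeV}\,(T/M_H)^4$. With $m_c=1.27$~GeV and $m_b=4.18$~GeV in (\ref{Fq}),
\begin{equation}
\delta\Gamma_W+\delta\Gamma_Z=8.97\,{\rm GeV}\left(\frac{T}{M_H}\right)^4
\left[1-\als\Big(0.404\ln\frac{M_H}{T}+0.61\Big)+2.51\,\als^{3/2}+\OO(\als^2)\right].
\label{number}
\end{equation}
For $n_l=4$ the prefactor becomes $11.7$~GeV. In comparison, (\ref{GW}) with $n_l=3$, $\als(M_H)=0.113$ and $m_b(M_H)=2.8$~GeV gives
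\begin{equation}
\delta\Gamma_{H\to gg}+\delta\Gamma_{H\to b\bar b}=-(8.1+6.4)\,{\rm MeV}\left(\frac{T}{M_H}\right)^4.
\label{GWnumber}
\end{equation}
The ratio of the leading terms is about $-600$. The absence of a factor $\als$ explains only part of it. In vacuum, the $VV^*$ channels have a large coupling
but a small three-body phase space, which makes them comparable to $H\to b\bar b$. The thermal correction involves two-body phase space only,
so it is controlled by $M_V^2/v^2$, as opposed to $\als m_b^2/M_H^2$ or $\als^3$.

The logarithm in (\ref{number}) is large at collider temperatures. It is resummed by setting $\mu=M_H$ in (\ref{main}),
\begin{equation}
\delta\Gamma_W+\delta\Gamma_Z=\frac{1}{\pi v^2k_0}\Big[0.0747\,(\TT_u+\TT_c)+0.0838\,(\TT_d+\TT_s)+0.0413\,\TT_b+0.0006\,\TT_g\Big]_{\mu=M_H}\,,
\label{RG}
\end{equation}
and evolving the operators from $\mu_0\sim2\pi T$. All coefficients in (\ref{RG}) are positive, so the sign does not depend on how the
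plasma energy is shared among the partons. At leading logarithmic order, with $\eta=\als(M_H)/\als(\mu_0)$ and five active flavors,
differences of quark flavors scale as $\eta^{32/69}$, the combination $16\sum_qT_q-15\,T_g$ scales as $\eta^{62/69}$, and the total is conserved.
As an illustration, free three-flavor values at $\mu_0=m_b$, where $\eta\simeq1/2$, give $7.4\,{\rm GeV}\,(T/M_H)^4$.
Resummation thus changes neither the sign nor the order of magnitude.

\subsection{The contour formula: derivation and range of validity}
\label{sec2C}

To derive (\ref{master}), we expand the Higgs self-energy at Euclidean momentum and continue to $K^2=M_H^2$ afterwards, as was done
for the two-body channels in Refs.~\cite{CH,GW}. The self-energy whose cut is (\ref{width}) is a sum-integral over $Q$ of
\begin{equation}
\frac{4m^4}{v^2}\;\frac{-g_{\mu\nu}+K_\mu K_\nu/m^2}{m^2-(K-Q)^2}\;\frac{G_V^{\mu\nu}(Q)}{(m^2-Q^2)^2}\,.
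\label{self}
\end{equation}
We separate the scales by the method of regions~\cite{BS}. Only $G_V$ contains a soft scale, so there are two regions.

In the soft region, $Q\lesssim T$, the massive propagators are expanded in $Q$. The measure scales as $T^4$ and $G_V$ as $T^2$, so this region starts at
order $T^6$. Each of its terms is also a rational function of $K$ whose only pole is at $K^2=m^2$. It has no imaginary part at $K^2=M_H^2$.

In the hard region, $Q\sim M_H$, the frequency sum becomes an integral and $G_V$ is replaced by its OPE. The term (\ref{ope}) grows only
as $1/Q^2$ for $Q\to0$, up to logarithms, so the Euclidean integral converges in the infrared. Its ultraviolet divergences are polynomial in $K$ and have no cut.
We generate all powers of $\ln(-Q^2)$ by differentiating a factor $(-Q^2)^\delta$ at $\delta=0$. What remains is a one-loop vacuum integral with a polynomial
numerator and the factor $(-Q^2)^{\delta-3}$, analytic in $\delta$ for ${\rm Re}\,\delta>-1$.

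For ${\rm Re}\,\delta>2$ we write $(-Q^2)^{\delta-3}$ as a dispersion integral over propagators $1/(s-Q^2)$ with $s>0$. The subtraction terms, the
poles at $Q^2=m^2$ and the masses $s>(M_H-m)^2$ all lead to thresholds above $K^2=M_H^2$. This is where $M_H<2m$ is used.
The imaginary part therefore comes from the two-body cut with masses $m$ and $\sqrt s$, for $0<s<(M_H-m)^2$. On this cut the numerator is given by
(\ref{contract}), and the result is $(\pi v^2k_0)^{-1}$ times
\begin{equation}
\frac1\pi\int_0^{z_0}\!dz\,w_i(z)\,{\rm Im}\,(-z-i0)^\delta=\frac{i}{2\pi}\oint_{|z|=z_0}\!dz\,w_i(z)\,(-z)^\delta\,.
\label{cauchy}
\end{equation}
The equality is Cauchy's theorem. It applies because the zeros of $\lambda$ lie at $z=(1\pm\sqrt r)^2\ge z_0$ and the double pole lies at $z=r>z_0$,
so that $w_i$ is analytic for $0<|z|<z_0$. The right-hand side is entire in $\delta$. Continuing it to $\delta=0$ and differentiating gives (\ref{master}).

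For a moving Higgs boson, the soft momenta $p\sim T$ enter through $2K\cdot p/M_H^2\lesssim T/k^-$, where $k^\pm=(k_0\pm k)/2$. Three regimes result:
\begin{enumerate}
\item $k^-\gg T$: eq.~(\ref{main}) applies, with relative corrections of order $(T/k^-)^2$. This is the same condition as in Ref.~\cite{GW}.
\item $k^-\sim T$: operators of all spins contribute. At $\OO(\als^0)$ they are summed by eq.~(\ref{exact}).
\item $k^-\ll T$: absorption dominates, and the width in the plasma frame tends to the constant (\ref{sat}).
\end{enumerate}

\section{Conclusions}

The thermal width of the Higgs boson in hot QCD matter begins at $\OO(\als^0)$ and is dominated by the $WW^*$ and $ZZ^*$ channels. It is given in terms of local
operators by (\ref{master}) and (\ref{main}), and through $\OO(\als^{3/2})$ in a weakly coupled plasma by (\ref{weak}). The plasma broadens the Higgs boson,
whereas the $gg$ and $b\bar b$ terms alone would narrow it. Even the QCD correction in (\ref{number}) is far larger than those terms.

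The effect remains too small to observe. With $\Gamma_H^{\rm vac}=4.1$~MeV, the leading term for $n_l=3$ is
$\delta\Gamma_H/\Gamma_H^{\rm vac}\simeq9\times10^{-6}\,(T/{\rm GeV})^4$. The practical conclusion of Refs.~\cite{GW,dEL} for heavy-ion experiments therefore stands.

We have not computed higher electroweak orders, which include the finite widths of the $W$ and $Z$. Nor have we computed the coefficient of
$m_q\bar\psi_q\psi_q$, which is needed when a quark mass is comparable to $T$, or the QCD corrections for $k^-\lesssim T$.

\appendix

\section{Non-OPE result at leading order and for arbitrary Higgs momentum}
\label{appA}

Consider one helicity and color state of a quark or antiquark, with momentum $p$ and coupling $c$ to the boson $V$. The average of $c^2$ over the $4d_F$ states of
a flavor is $\chi_q^V$. The absorption $H(K)\,q(p)\to V(P)\,q'(p')$ proceeds through $t$-channel $V$ exchange. Summed over the polarizations of the final $V$,
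\begin{equation}
\sum|\mathcal M|^2=\frac{4m^4c^2}{v^2}\;\frac{2p\cdot p'+4(p\cdot P)(p'\cdot P)/m^2}{(Q^2-m^2)^2}\,.
\label{Msq}
\end{equation}
Set $s=(K+p)^2$, $\sigma=s-M_H^2$ and $-Q^2=2p\cdot p'=\sigma y$. Then $2p\cdot P=\sigma(1-y)$ and $2p'\cdot P=s-m^2$. The two-body phase space is
$dy/(8\pi)$, with $0<y<1-m^2/s$. The integral of (\ref{Msq}) is $c^2U(s)/(2\pi v^2)$, where
\begin{align}
U(s)&=\sigma\int_0^{1-m^2/s}\!dy\,\frac{y+(s/m^2-1)(1-y)}{(1+\sigma y/m^2)^2}\nn\\
&=(s-m^2)\Big(1-\frac{2m^4}{\Delta}\Big)-\frac{m^2(s-2m^2)}{s-M_H^2}\ln\frac{\Delta}{m^2s}\,,\qquad \Delta=s^2-M_H^2s+M_H^2m^2\,.
\label{U}
\end{align}
Since $M_H<2m$, $\Delta$ is positive for all $s$. We set $U=0$ for $s<m^2$.

The decay $H\to Vq\bar q'$ with one quark momentum fixed to $p$ has the same squared amplitude (\ref{Msq}). Now $s=(K-p)^2$ and $\sigma<0$, with
$Q^2=2p\cdot p'=-\sigma y$ and $2p\cdot P=-\sigma(1-y)$. The integral over the other two particles is therefore $-c^2U(s)/(2\pi v^2)$.

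Absorption carries the statistical weight $n_F(p)[1-n_F(p')]$, and the thermal part of the decay carries $[1-n_F(p)][1-n_F(p')]-1$.
The inverse processes~\cite{Weldon} need a thermal $V$ and are suppressed by $e^{-m/T}$. The terms linear in $n_F$ add up to
\begin{equation}
\delta\Gamma_V=\frac{d_F}{2\pi v^2k_0}\sum_{q\ {\rm light}}\chi_q^V\int\!\frac{d^3p}{(2\pi)^3}\,\frac{n_F(p)}{p}\,
\Big[U(M_H^2+2K\cdot p)+U(M_H^2-2K\cdot p)\Big]\,.
\label{exact}
\end{equation}
The terms quadratic in $n_F$ are negligible for all $k$. The condition $P^2=m^2$ forces $p+p'\gtrsim(1-r)k^-$, so they are exponentially
small for $k^-\gg T$. For $k^-\lesssim T$ they are confined to $|Q^2|\lesssim T^2$. The integrand varies on the scale $|Q^2|\sim m^2$, so their relative size is
$\OO(T^2/m^2)$.

Expanding the first line of (\ref{U}) in $\sigma$ gives
\begin{equation}
U=\sigma\,\frac{(1-r)^2(1+2r)}{2r}+\frac{\sigma^2}{M_H^2}\left[\frac{1}{2r}+\frac{3r}{2}-2r^2-\frac{(1-r)^3(1+4r)}{3r^2}\right]+\OO(\sigma^3)\,.
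\end{equation}
The linear term is the $\OO(T^3)$ rate of absorption or of blocking, and it cancels in (\ref{exact}). The square bracket equals $f_2$ in (\ref{f2}).
With $\langle T_q^{\mu\nu}\rangle_0=4d_F\int\frac{d^3p}{(2\pi)^3}\,p^\mu p^\nu n_F/p$, eq.~(\ref{exact}) reduces to
$\sum_q\chi_q^Vf_2\TT_q/(\pi v^2k_0)$. This is the first term of (\ref{main}), obtained without the OPE.

For $k^-\ll T$ one has $U(s)\to s$ in the first term of (\ref{exact}), and the second term is negligible. Hence
\begin{equation}
\delta\Gamma_V\to\frac{3\zeta(3)\,d_F\,T^3}{4\pi^3v^2}\sum_{q\ {\rm light}}\chi_q^V\,.
\label{sat}
\end{equation}
For three flavors, the sum over $W$ and $Z$ is $0.040\,T^3/v^2$.

\section{Evaluation of the contour integrals}
\label{appB}

The integrals $f_2$ and $f_L$ are minus the residues of $w_2$ and $w_L$ at $z=0$. From (\ref{weights}),
\begin{align}
w_2&=\frac{(1+4r)(1-r)^3-3(1-r)(1+r+4r^2)\,z+\OO(z^2)}{6r\,z^2\,(1-z/r)^2}\,,\nn\\
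w_L&=-\frac{(1-r)^5+(1-r)^3(7r-2)\,z+(1-r)(1+r-26r^2)\,z^2+\OO(z^3)}{12r\,z^3\,(1-z/r)^2}\,,
\end{align}
which gives (\ref{f2}).

The integral $f_\ell$ is the term linear in $\delta$ of (\ref{cauchy}), that is, of $-\frac{\sin\pi\delta}{\pi}\int_0^{z_0}dz\,w_2z^\delta$ continued to $\delta=0$. Thus
$f_\ell=-{\rm FP}\int_0^{z_0}dz\,w_2$. The finite part ${\rm FP}$ is defined by cutting the integral off at $z=\epsilon$ and dropping the terms $1/\epsilon$ and $\ln\epsilon$.
Partial fractions give
\begin{equation}
w_2=\frac{r}{6\sqrt\lambda}\left[1+4r+\frac{A_1}{z}+\frac{A_2}{z^2}+\frac{B_1}{z-r}+\frac{B_2}{(z-r)^2}\right],
\end{equation}
\begin{align}
A_1&=\frac{2(1-r)^2(1-11r^2-4r^3)}{r^3}\,,& A_2&=\frac{(1+4r)(1-r)^4}{r^2}\,,\nn\\
B_1&=-\frac{2(1-2r)(1-10r^2)}{r^3}\,,& B_2&=\frac{(1-4r)(1-4r^2)}{r^2}\,.
\end{align}
The integrals $I_n={\rm FP}\int_0^{z_0}dz\,z^{-n}/\sqrt\lambda$ and $J_n=\int_0^{z_0}dz\,(z-r)^{-n}/\sqrt\lambda$ are elementary:
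\begin{align}
I_0&=-\frac12\ln r\,,\qquad I_1=\frac{1}{1-r}\ln\frac{(1-r)^2}{\sqrt r}\,,\qquad I_2=\frac{1+r}{(1-r)^2}\Big(I_1-\frac{1}{1-r}\Big)\,,\nn\\
J_1&=-\frac{\theta}{\sqrt{4r-1}}\,,\qquad J_2=\frac{1}{1-4r}\Big(J_1-\frac{1-r}{r}\Big)\,.
\end{align}
Their sum is (\ref{fl}). As a check, at $r=1/2$ the weight collapses to $w_2=\sqrt\lambda/(4z^2)$. Direct integration then gives $f_2=\frac34$ and
$f_\ell=\frac34-\frac54\ln2$, in agreement with (\ref{f2}) and (\ref{fl}).

\section{The quark energy-momentum tensor through $\OO(\als^{3/2})$}
\label{appC}

Here we derive (\ref{Tq}). We work in Euclidean space with $D=d+1=4-2\epsilon$ and $g^2=4\pi\als$. For one massless flavor, add
$\xi_{\mu\nu}\bar\psi\gamma_\mu D_\nu\psi$ to the Lagrangian, with $\xi_{\mu\nu}=\xi(\delta_{\mu0}\delta_{\nu0}-\delta_{\mu\nu}/D)$.
The bare expectation value is $\langle T_q^{00}\rangle=-\partial F/\partial\xi$ at $\xi=0$, where $F$ is the free energy density. The deformation replaces
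$P_\mu$ by $\tilde P_\mu=P_\mu+\xi_{\mu\nu}P_\nu$ in the quark propagators, and $\gamma_\mu$ by the corresponding $\tilde\gamma_\mu$ in the vertices.

With $L=\ln\frac{\mu}{4\pi T}$ and $Z_n=\zeta'(-n)/\zeta(-n)$, the one-loop integrals are, up to $\OO(\epsilon^2)$,
\begin{align}
I_b&=\SI{P}\frac1{P^2}=\frac{T^2}{12}\big[1+2\epsilon(L+1+Z_1)\big]\,,& I_f&=\SI{\{P\}}\frac1{P^2}=(2^{2-d}-1)\,I_b\,,\nn\\
E_b&=\int\!\frac{d^dp}{(2\pi)^d}\,p\,n_B=\frac{\pi^2T^4}{30}\big[1+2\epsilon(L+1+Z_3)\big]\,,& E_f&=(1-2^{-d})\,E_b\,.
\end{align}
Braces denote fermionic frequencies. At one loop, $\langle T_q^{00}\rangle=4d_FE_f$ and $\langle T_g^{00}\rangle=(d-1)d_AE_b$.
For either statistics, the sum-integral of $(P_0^2-P^2/D)/P^4$ equals $\beta I_{b,f}$, with $\beta=1-d/2-1/D$.

At two loops, in Feynman gauge and with $R=P-P'$,
\begin{equation}
F_2(\xi)=\frac{g^2d_AT_F}{2}\SI{\{PP'\}}\frac{{\rm tr}\,[\tilde\gamma_\mu(\gamma\cdot\tilde P)\tilde\gamma_\mu(\gamma\cdot\tilde P')]}{\tilde P^2\tilde P'^2R^2}\,,\qquad
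F_2(0)=g^2d_AT_F(D-2)(I_f^2-2I_fI_b)\,.
\end{equation}
To first order in $\xi$, the trace changes by $8(4-D)\,\xi_{\mu\nu}P_\mu P'_\nu$. The two quark denominators add
$16(D-2)\,\xi_{\mu\nu}P_\mu P_\nu\,P\!\cdot\!P'/P^2$ to the numerator. Using $2P\cdot P'=P^2+P'^2-R^2$ and its tensor analogue, we find
\begin{equation}
\frac{\partial F_2}{\partial\xi}=g^2d_AT_F\Big[8S_P+2(D-4)S_R+4(D-2)\beta\,I_f(I_b-I_f)\Big]\,,\qquad
S_X=\SI{\{PP'\}}\frac{X_0^2-X^2/D}{P^2P'^2R^2}\,.
\label{dF}
\end{equation}

Such sum-integrals are known to factorize~\cite{NS,DNS}, and the case needed here has a short proof. Label the lines so that $P_1+P_2+P_3=0$, with frequencies
$\omega_i$. Integration by parts with $\partial_{\vec p_1}\!\cdot\vec p_1$ at fixed $\vec p_3$ gives
\begin{equation}
0=\int_{\vec p_1,\vec p_3}\frac{1}{P_1^2P_2^2P_3^2}\left[d-3+\frac{2\omega_1^2}{P_1^2}+\frac{P_3^2-P_1^2-2\omega_1\omega_2}{P_2^2}\right].
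\end{equation}
Multiply by $\omega_2\omega_3$ and add the same identity with $1\leftrightarrow2$. The terms quartic in the frequencies cancel. After summing over frequencies and dropping odd terms,
the sum-integral of $\omega_3^2/(P_1^2P_2^2P_3^2)$ equals $\frac{d-2}{d-3}$ times the product of the tadpoles of lines 1 and 2. Therefore
\begin{equation}
S_P=\kappa\,I_fI_b\,,\qquad S_R=\kappa\,I_f^2\,,\qquad \kappa=\frac{d-2}{d-3}-\frac1D=-\frac1{2\epsilon}+\frac34+\OO(\epsilon)\,.
\end{equation}
The bare two-loop term becomes
\begin{equation}
-\frac{\partial F_2}{\partial\xi}=g^2d_AT_F\Big[\frac4\epsilon I_fI_b-8I_f^2\Big]
=-\frac{g^2d_AT_FT^4}{72}\Big[\frac1\epsilon+4L+4Z_1-2\ln2+5\Big]\,.
\label{bare}
\end{equation}
The $\overline{\rm MS}$ counterterm, evaluated with the $d$-dimensional one-loop values, is
\begin{equation}
\frac a\epsilon\Big[\frac83C_F\langle T_q^{00}\rangle-\frac43T_F\langle T_g^{00}\rangle\Big]
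=\frac{g^2d_AT_FT^4}{72}\Big[\frac1\epsilon+2L+2Z_3-\frac25\ln2+\frac{12}{5}\Big]\,.
\label{ct}
\end{equation}
The poles cancel. The sum of (\ref{bare}) and (\ref{ct}) is $-g^2d_AT_FT^4(2L+c_T)/72$, which is the $\OO(\als)$ term of (\ref{Tq}).

For a further check, insert the gluon operator into the same diagram. This gives
$g^2d_AT_F[8S_P+2(D-4)S_R-4(D-2)\beta I_fI_b]$. Adding $-\partial F_2/\partial\xi$ yields $4\beta F_2(0)\to-3F_2(0)$. The total traceless tensor is thus three times
the pressure at this order, as thermodynamics requires.

The $\OO(g^3)$ term comes from the static electric modes, $F_3=-d_ATm_E^3/(12\pi)$~\cite{BN}. The deformation enters it only through $m_E$.
After a rescaling of $\psi$, the deformed quark is a massless fermion of velocity $1-\xi+\OO(\xi^2)$. Its density of states, and hence its contribution
$g^2T_FT^2/3$ to $m_E^2$, is multiplied by $1+3\xi$. It follows that
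\begin{equation}
-\frac{\partial F_3}{\partial\xi}=\frac{g^2d_AT_F\,T^3\,m_E}{8\pi}\,,
\end{equation}
which is the last term of (\ref{Tq}).

\end{document}
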